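# A short proof of the Carleson estimate and the boundary Harnack inequality for doubly nonlinear fast diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gianazza and Jesus proved a Carleson estimate in Lipschitz cylinders, and a boundary Harnack inequality in $C^{1,1}$ cylinders, for $\partial_tu^q=\Delta_pu$ in the supercritical fast diffusion range. We derive both from the interior Harnack inequality and one explicit radial function. The Carleson bound and the Hölder decay at the boundary come together from a single weighted supremum. No boundary regularity theory is used.

## 1. The theorems

We study non-negative local weak solutions of
$$
\partial_tu^q=\Delta_pu:=\operatorname{div}(|Du|^{p-2}Du)\quad\text{in }\Omega_T=\Omega\times(0,T],\qquad 0<p-1<q<\frac{N(p-1)}{(N-p)_+}. \tag{1}
$$
Put $\kappa=q+1-p>0$ and $d(x)=\operatorname{dist}(x,\partial\Omega)$. Point values refer to the representative that is continuous inside the cylinder; see [BDGLS, Theorem 1.1 and Remark 1.2]. No modulus of continuity will be used.

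The setting is that of [GJ, §3]. The domain $\Omega$ is Lipschitz and $0\in\partial\Omega$. In a coordinate cube $K$ centred at $0$,
$$
\Omega\cap K=\{h>0\}\cap K,\qquad h(x)=x_N-\Phi(x'),
$$
where $\Phi$ is $L$-Lipschitz, $L>0$ and $\Phi(0)=0$. Define
$$
\begin{aligned}
\mathcal B(a,b)&=\{|x'|_\infty<a\rho,\ |x_N|<bL\rho\}, & D_0&=\Omega\cap\mathcal B(\tfrac14,2),\\
D&=\{|x'|_\infty<2\rho,\ 0<h<4L\rho\}, & x_\rho&=(0,2L\rho),
\end{aligned}
$$
and $I(a)=(t_o-a\rho^p,\,t_o+a\rho^p)$. As is implicit in [GJ], the sets $\mathcal B(2,8)$ and $D$ lie in $K$.

**Standing assumptions.** We have $0\le u\le M$ and $I(9^pM^\kappa)\subset(0,T]$, and $u$ vanishes continuously on $(\partial\Omega\cap\mathcal B(2,8))\times I(9^pM^\kappa)$.

**Theorem A (Carleson estimate).** There are $\alpha=\alpha(N,p,L)\in(0,1)$ and $\gamma=\gamma(N,p,q,L)$ with the following property. If $0<\eta\le M$ and $u\le\eta$ on $D\times I(2\eta^\kappa)$, then
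$$
u(x,t)\le\gamma\Big(\frac{d(x)}\rho\Big)^{\alpha}\sup_{\tau\in I(2\eta^\kappa)}u(x_\rho,\tau)\qquad\text{for all }(x,t)\in D_0\times I(\eta^\kappa).
$$

Theorem 3.1 of [GJ] is the case $\eta=\eta_\rho$, the first root of $\sup_{D\times I(9^p\eta^\kappa)}u=\eta$.

*A point of notation.* In [GJ], $\eta_\rho$ is first introduced using the small cylinder $D_0\times I(\eta^\kappa)$, and then redefined as above before their Lemma 3.1. Their proof uses the second definition, since it needs $u/\eta_\rho\le1$ on the large cylinder. That is the theorem proved there and here. With the first definition, Proposition 4 below gives the estimate at any fixed distance from the artificial faces of the small cylinder; we do not claim it up to those faces.

For the second theorem, recall that a $C^{1,1}$ domain has interior and exterior tangent balls of a uniform radius $\bar r$ at each boundary point [AKSZ, Lemma 2.2]. Write
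$$
m^+(u)=\sup_{I(2M^\kappa)}u(x_\rho,\cdot),\qquad m^-(u)=\inf_{I(2M^\kappa)}u(x_\rho,\cdot).
$$

**Theorem B (boundary Harnack inequality).** Suppose also that $\Omega$ is $C^{1,1}$ and $\rho\le\rho_o$. There are $c_*,\gamma>0$, depending only on $N,p,q,L$ and $\rho_o/\bar r$, such that
$$
\gamma^{-1}\frac{d(x)}\rho\,m^-(u)\le u(x,t)\le\gamma\,\frac{d(x)}\rho\,m^+(u) \tag{2}
$$
for $x\in\Omega\cap B_{c_*\rho}(0)$ and $t\in I(M^\kappa/2)$. Consequently, for two positive solutions $u,\tilde u$ satisfying the standing assumptions, on the same set
$$
\gamma^{-2}\frac{m^-(u)}{m^+(\tilde u)}\le\frac{u(x,t)}{\tilde u(x,t)}\le\gamma^2\frac{m^+(u)}{m^-(\tilde u)}.
$$

This is [GJ, Theorem 6.1], with the time interval specified in its proof.

## 2. Previous work and what is new

The only earlier proof of these theorems that I know is in [GJ]. It follows the treatment of the parabolic $p$-Laplacian by Avelin, Gianazza and Salsa [AGS], whose scheme goes back to [CFMS, S]. For that equation see also [KMN] in the singular case and [AKN] in the degenerate case.

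The proof of the Carleson estimate in [GJ] has four steps.

1. Flatten the boundary, which produces an equation with measurable coefficients.
2. Extend the solution by odd reflection.
3. Prove geometric decay of the oscillation in the interior, at the boundary, and for the reflected signed solution. This uses De Giorgi iteration, an integral Harnack inequality, expansion of positivity and the Hölder theory of $p$-parabolic equations.
4. Construct a sequence of points along which the solution would blow up.

Their proof of Theorem B also uses the comparison theorem of Bögelein and Strunk [BS].

**What is new is the proof.** None of those four steps is needed, nor is [BS]. A radial barrier lowers the supremum of $u$ by a fixed factor at a single scale. We insert this fact into the supremum of
$$
u\,\zeta^{\alpha+\beta}(d+\varepsilon)^{-\alpha},
$$
where $\zeta$ is a cutoff and $\beta$ is the Harnack chain exponent. One absorption then gives Theorem A, including the factor $d^\alpha$. The same radial function gives Theorem B. The proof also yields an explicit exponent $\alpha$ that does not depend on $q$.

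The individual devices have classical sources. Combining growth lemmas with distance-weighted suprema is an idea of Krylov and Safonov; see [CS, KS] for boundary estimates for linear equations. Radial barriers go back to Hopf, and barriers were used for fast diffusion in smooth domains in [SV, KMN, GJ]. Lemma 2 is an easy case of known comparison principles (compare [LL, BS]), proved by the usual truncation argument for Lipschitz coefficients, as in the work of Carrillo and Chipot.

The only estimate we quote for Theorems A and B is the following interior one, which [GJ] also quotes. Here $K_r(y)$ is the cube with centre $y$ and side $2r$.

**Interior Harnack inequality** (the equal-time case of [BDGLS, Theorem 1.10]). There is $\gamma_0=\gamma_0(N,p,q)$ with the following property. Let $0\le u\le M$ be a continuous weak solution of (1), and suppose that
$$
K_{8r}(y)\times\big(s-M^\kappa(8r)^p,\ s+M^\kappa(8r)^p\big)\subset\Omega_T.
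$$
Then $u(y,s)\le\gamma_0u(\tilde y,s)$ for all $\tilde y\in K_r(y)$.

## 3. Three lemmas

Equation (1) is invariant under
$$
u\longmapsto H^{-1}u(z+ry,\ t+H^\kappa r^ps),\qquad H,r>0. \tag{3}
$$
So **from now on $\rho=1$**. Unless stated otherwise, positive constants $c,C$ depend only on $N,p,q,L$.

**Lemma 1 (Harnack chain).** There is $\beta=\beta(N,p,q,L)>0$ such that, for $y\in\Omega\cap\mathcal B(1,3)$ and $s\in I(2M^\kappa)$,
$$
C^{-1}d(y)^\beta u(x_\rho,s)\le u(y,s)\le C\,d(y)^{-\beta}u(x_\rho,s).
$$

*Proof.* Join $y$ vertically to the surface $\{h=2L\}$. Then follow that surface, above the segment $[y',0]$, to $x_\rho$. This path has length at most $C$ and stays at distance at least $c$ from $\partial K$. Since $h$ is $(1+L)$-Lipschitz, $d\ge c\min\{h,1\}$ on the path. Also $d(y)\le C\min\{h(y),1\}$.

At arc length $\tau$ from $y$, either $h=h(y)+\tau$ or $h\ge2L$. In both cases
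$$
\min\{d,1\}\ge c\,(d(y)+\tau).
$$
The time condition in the Harnack inequality holds whenever $8r\le1$, because $I(3M^\kappa)\subset(0,T]$. Hence, over a step of length $c'(d(y)+\tau)$ with $c'$ small, $u(\cdot,s)$ changes by at most a factor $\gamma_0$ in either direction. Each full step multiplies $d(y)+\tau$ by $1+c'$. So at most $C\log(C/d(y))$ steps reach $x_\rho$. ∎

**Lemma 2 (comparison).** Let $U$ be bounded and open. Let $v\ge0$ and $V>0$ be continuous on $\overline U\times[a,b]$, with $v$ a local weak subsolution and $V$ a local weak supersolution in $U\times(a,b)$. If $v<V$ on $(\overline U\times\{a\})\cup(\partial U\times[a,b])$, then $v\le V$ everywhere.

*Proof.* Put $w=v^q-V^q$ and $A(\xi)=|\xi|^{p-2}\xi$, and fix $b'\in(a,b)$. The set $E=\{w\ge0,\ t\le b'\}$ is a compact subset of $U\times(a,b)$. Near $E$ both $v$ and $V$ are bounded away from zero, and
$$
Dw=qv^{q-1}(Dv-\lambda DV)\in L^p,\qquad\lambda=(V/v)^{q-1}.
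$$
Monotonicity of $A$ gives $(A(Dv)-A(\lambda DV))\cdot Dw\ge0$. Therefore, on $E$,
$$
(A(Dv)-A(DV))\cdot Dw\ \ge\ (\lambda^{p-1}-1)A(DV)\cdot Dw\ \ge\ -C_E\,w\,|DV|^{p-1}|Dw|,
$$
where $C_E$ depends on the upper and lower bounds of $v,V$ on $E$.

Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,0]$, $\chi=1$ on $[1,\infty)$ and $0\le\chi'\le2$. Test the inequality $\partial_tw\le\operatorname{div}(A(Dv)-A(DV))$ with $(b'-t)_+\chi(w/\varepsilon)$. This is justified by mollifying in time: the mollifications of $w$ converge uniformly, and their gradients converge in $L^p$ near $E$. We obtain
$$
\iint_E\int_0^w\chi(\tau/\varepsilon)\,d\tau\,dx\,dt\le2C_E(b-a)\iint_{E\cap\{0<w<\varepsilon\}}|DV|^{p-1}|Dw|\,dx\,dt .
$$
As $\varepsilon\to0$, the left side tends to $\iint_Ew$. The right side tends to $0$ by dominated convergence. Thus $w\le0$ for $t\le b'$. Let $b'\uparrow b$. ∎

We now introduce the radial function. For $R>1$ put
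$$
g(\tau)=\frac{1-\tau^{-k}}{1-R^{-k}},\qquad k=\frac N{p-1},\qquad1\le\tau\le R.
$$
It is increasing and concave, with $g(1)=0$ and $g(R)=1$. Since $\tau^{N-1}g'(\tau)^{p-1}=g'(1)^{p-1}\tau^{-p}$,
$$
\Delta_p\,g(|y|)=-p\,g'(1)^{p-1}|y|^{-N-p}\le-\mu,\qquad\mu:=p\,g'(1)^{p-1}R^{-N-p}.
$$
Set $\ell=\mu^{-1}\max\{(q+1)3^q,\ q/\kappa\}$.

**Lemma 3 (barriers).** Let $H,r>0$ and $J=[t-\ell H^\kappa r^p,\,t]\subset(0,T)$.

(a) Suppose that $B_r(z)\cap\Omega=\emptyset$, that $u\le H$ on $(\Omega\cap\overline B_{Rr}(z))\times J$, and that $u$ vanishes continuously on $(\partial\Omega\cap\overline B_{Rr}(z))\times J$. Then
$$
u(y,t)\le H\,g(|y-z|/r)\qquad\text{for }y\in\Omega\cap B_{Rr}(z).
$$

(b) Suppose that $B_{Rr}(z)\subset\Omega$, that $u>0$ on $B_{Rr}(z)\times J$, and that $u\ge H$ on $\overline B_r(z)\times J$. Then
$$
u(y,t)\ge H\big(1-g(|y-z|/r)\big)\qquad\text{for }r<|y-z|<Rr.
$$

*Proof.* By (3) we may take $H=r=1$, $z=0$ and $J=[-\ell,0]$. Let $0<\varepsilon<1$.

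(a) On $(\Omega\cap B_R)\times J$ take
$$
V(y,s)=\varepsilon+g(|y|)+(|s|/\ell)^j,\qquad j=1+1/q.
$$
We have $V\le3$, $(|s|/\ell)^{j-1}\le V^{1-1/j}$ and $0<q-1/j<q$. Hence
$$
|\partial_sV^q|\le\frac{q+1}\ell\,V^{q-1/j}\le\mu\le-\Delta_pV,
$$
so $V$ is a supersolution. On $\partial\Omega$ we have $u=0<V$. Where $|y|=R$ or $s=-\ell$, we have $u\le1<V$. Lemma 2 gives $u\le V$. Put $s=0$ and let $\varepsilon\to0$.

(b) On the annulus $\{0<g(|y|)<1-\varepsilon\}$ take
$$
v(y,s)=(1+s/\ell)^{1/\kappa}\big(1-\varepsilon-g(|y|)\big).
$$
Since $q/\kappa-1=(p-1)/\kappa$,
$$
\partial_sv^q\le\frac q{\kappa\ell}(1+s/\ell)^{(p-1)/\kappa}\le\mu\,(1+s/\ell)^{(p-1)/\kappa}\le\Delta_pv,
$$
so $v$ is a subsolution. On the inner sphere $v<1\le u$. On the outer sphere and at $s=-\ell$, we have $v=0<u$. Lemma 2 gives $v\le u$. Put $s=0$ and let $\varepsilon\to0$. ∎

## 4. The Carleson estimate

We prove a local statement, from which Theorem A follows at once.

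**Proposition 4.** There is $\alpha=\alpha(N,p,L)\in(0,1)$ with the following property. Let $x\in D_0$, $t\in I(M^\kappa)$, $0<\eta\le M$ and $0<\sigma\le\frac12\min\{1,L\}$. Put $J=(t-\eta^\kappa\sigma^p,\,t]$. If $u\le\eta$ on $(\Omega\cap B_\sigma(x))\times J$, then
$$
u(x,t)\le C\sigma^{-\alpha-\beta}d(x)^\alpha\,m,\qquad m:=\sup_Ju(x_\rho,\cdot).
$$

*Proof.* Use $g$ and $\ell$ with $R=L+3$, and put
$$
\theta=g(R-1)<1,\qquad\Lambda=2R+\ell^{1/p}.
$$
Choose $\alpha\in(0,1)$ with $\theta R^\alpha<1$. Then choose $\delta\in(0,1/\Lambda)$ so small that
$$
\theta\Gamma<1,\qquad\text{where }\Gamma:=R^\alpha(1-\Lambda\delta)^{-\alpha-\beta}.
$$

For $y\in\Omega$ and $s\le t$ define
$$
\zeta(y,s)=\sigma-|y-x|-\Big(\frac{t-s}{\eta^\kappa}\Big)^{1/p},\qquad Q=\{\zeta>0\}.
$$
Then $Q\subset(\Omega\cap B_\sigma(x))\times J\subset\mathcal B(1,3)\times I(2M^\kappa)$. So on $Q$ we have $u\le\eta$, and Lemma 1 applies. For $\varepsilon>0$ set
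$$
W=(d+\varepsilon)^\alpha\zeta^{-\alpha-\beta},\qquad S=\sup_Q\frac uW .
$$
Since $W\ge\varepsilon^\alpha$, the number $S$ is finite. We may assume $S>0$. Fix $(y,s)\in Q$ and write $r=d(y)$.

*Case 1: $r\ge\delta\zeta(y,s)$.* By Lemma 1,
$$
\frac{u(y,s)}{W(y,s)}\le Cm\Big(\frac{\zeta(y,s)}r\Big)^{\alpha+\beta}\le C\delta^{-\alpha-\beta}m.
$$

*Case 2: $r<\delta\zeta(y,s)$.* Then $2Rr<\zeta(y,s)$, so $B_{2Rr}(y)\subset B_\sigma(x)\subset\mathcal B(1,3)$. Let $\xi\in\partial\Omega$ be a nearest point to $y$, and put $z=\xi-(1+L)re_N$. Then
$$
|y-z|\le(R-1)r,\qquad\overline B_{Rr}(z)\subset B_{2Rr}(y).
$$
Since $h(z)=-(1+L)r$, we have $h<0$ on $B_r(z)$. Thus $B_r(z)\cap\Omega=\emptyset$.

Consider the cylinder
$$
Z=(\Omega\cap\overline B_{Rr}(z))\times[s-\ell\eta^\kappa r^p,\,s].
$$
On $Z$ we have $d\le Rr$, because $z\notin\Omega$. By subadditivity of the $p$-th root, on $Z$ we also have
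$$
\zeta\ge\zeta(y,s)-\Lambda r\ge(1-\Lambda\delta)\,\zeta(y,s)>0.
$$
Hence $Z\subset Q$ and $W\le\Gamma W(y,s)$ on $Z$. It follows that
$$
u\le H:=\min\{\eta,\ \Gamma S\,W(y,s)\}\qquad\text{on }Z.
$$
Because $H^\kappa\le\eta^\kappa$, the cylinder $Z$ is long enough for Lemma 3(a), which gives
$$
u(y,s)\le\theta H\le\theta\Gamma S\,W(y,s). \tag{4}
$$

The two cases together give
$$
S\le\max\{C\delta^{-\alpha-\beta}m,\ \theta\Gamma S\}.
$$
Since $S<\infty$ and $\theta\Gamma<1$, we conclude that $S\le C\delta^{-\alpha-\beta}m$. Evaluate $u\le SW$ at $(x,t)$, where $\zeta=\sigma$, and let $\varepsilon\to0$. ∎

**Proof of Theorem A.** Let $(x,t)\in D_0\times I(\eta^\kappa)$. If $h(x)>3L$, then $d(x)\ge c$ and Lemma 1 gives the claim. Otherwise take $\sigma=L/(2+2L)$. Then $\Omega\cap B_\sigma(x)\subset D$ and $J\subset I(2\eta^\kappa)$, so Proposition 4 applies. ∎

## 5. The boundary Harnack inequality

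**Proof of Theorem B.** Use $g$ and $\ell$ with $R=2$. Fix $r=c_*$ so small that
$$
2r\le\bar r/\rho_o,\qquad\ell r^p\le\tfrac12,\qquad B_{5r}(0)\subset\mathcal B(\tfrac14,2).
$$
Let $x\in\Omega\cap B_r(0)$ and $t\in I(M^\kappa/2)$, and write $d=d(x)<r$. For every $H\in(0,M]$, the interval $[t-\ell H^\kappa r^p,t]$ lies in $I(M^\kappa)$.

Let $\xi$ be a boundary point nearest to $x$. Then $\nu=(x-\xi)/d$ is the inner normal at $\xi$. Put $z_e=\xi-r\nu$ and $z_i=\xi+2r\nu$. By the tangent ball condition,
$$
B_r(z_e)\cap\Omega=\emptyset,\qquad B_{2r}(z_i)\subset\Omega.
$$
Moreover $|x-z_e|=r+d$ and $|x-z_i|=2r-d$. In particular, both $\overline B_{2r}(z_e)$ and $\overline B_{2r}(z_i)$ lie in $B_{5r}(0)$.

*Upper bound.* Theorem A with $\eta=M$ gives
$$
u\le H:=\min\{M,\ Cm^+(u)\}\qquad\text{on }D_0\times I(M^\kappa).
$$
We may assume $H>0$. Lemma 3(a) with centre $z_e$ and the concavity of $g$ give
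$$
u(x,t)\le H\,g(1+d/r)\le\frac{Cg'(1)}r\,d\,m^+(u).
$$

*Lower bound.* We may assume $m^-(u)>0$. By Lemma 1, at all times in $I(M^\kappa)$ we have $u>0$ on $B_{2r}(z_i)$ and
$$
u\ge H:=C^{-1}r^\beta m^-(u)\qquad\text{on }\overline B_r(z_i).
$$
In particular $H\le M$. Lemma 3(b) with centre $z_i$ and the concavity of $g$ give
$$
u(x,t)\ge H\big(1-g(2-d/r)\big)\ge C^{-1}g'(2)\,r^{\beta-1}d\,m^-(u).
$$

This proves (2). Dividing the estimates for $u$ and $\tilde u$ finishes the proof. ∎

## 6. A remark on measurable coefficients

This section is not needed for Theorems A and B. It is remarked in [GJ] that the Carleson estimate extends to $\partial_tu^q=\operatorname{div}\mathbb A(x,t,u,Du)$, where $\mathbb A\cdot\xi\ge C_o|\xi|^p$ and $|\mathbb A|\le C_1|\xi|^{p-1}$. Our argument extends too, with one more citation and with $\alpha,\gamma$ depending on $N,p,q,L,C_o,C_1$. The Harnack inequality of [BDGLS] covers these equations, so only the first inequality in (4) needs a substitute.

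The classical expansion of positivity [DGV, Chapter 4] implies the following. Given $R$ and the structure constants, there are $R'\ge R$, $\ell>0$ and $c\in(0,\frac12)$ with this property. If $w\ge0$ is a continuous supersolution of an equation of the above structure with $q=1$ in $B_{R'}\times(-\ell,0]$, and $w\ge\frac12$ on $B_1\times(-\ell,0]$, then $w(\cdot,0)\ge c$ on $B_R$.

In the normalized situation of Lemma 3(a), with $R'$ in place of $R$, take $w=\min\{1-u^q,\frac12\}$, extended by $\frac12$ outside $\Omega$. By the usual truncation property this is such a supersolution: it is constant near $\partial\Omega$, and $u^{q-1}$ is comparable to $1$ where $w<\frac12$. Hence $u(\cdot,0)\le\theta:=(1-c)^{1/q}$ on $\Omega\cap B_R$. The proof of Proposition 4 now applies with this $\theta$ and $\ell$, and with $R'$ in place of $R$ in $\Lambda$, $\Gamma$, $Z$ and the choice of $\alpha$.
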